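\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title[Finiteness of K\"ahler minimal models]{Finiteness of Minimal Models for K\"ahler Manifolds of Large Kodaira Dimension}
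\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler manifold of dimension $n$ and Kodaira dimension $n-1$ has only finitely many minimal models up to isomorphism. We also prove that a compact K\"ahler threefold of positive Kodaira dimension has only finitely many minimal models up to homeomorphism, and only finitely many up to isomorphism unless their Iitaka fibers are abelian surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the number of minimal models of a compact K\"ahler manifold $M$. By a \emph{minimal model} of $M$ we mean a normal compact K\"ahler variety $X$ bimeromorphic to $M$, with terminal singularities and $K_X$ nef. We do not require $X$ to be $\Q$-factorial. The existence of minimal models is established in \cite{HP16} for threefolds, and in the recent preprints \cite{HX26}, \cite{HW26} and \cite{HL26} in higher dimension. Starting from dimension $3$ they are not unique, and one can sometimes perform infinitely many flops. In the projective case the following is expected (see \cite[Conjecture 12.3.6]{Mat02}).

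\begin{conjecture}[Kawamata--Matsuki]\label{c-fin}
A projective manifold has only finitely many projective minimal models up to isomorphism.
\end{conjecture}

This is known for varieties of general type by \cite{BCHM10}, for threefolds of positive Kodaira dimension by \cite{Kaw97}, for $\kappa=\dim-1$ by \cite{FHS}, and for $\kappa=\dim-2$ by \cite{MS24}. For non-projective manifolds, the closely related cone conjecture has been studied in the hyperk\"ahler case in \cite{AV17}. As far as we know, it has remained open whether the theorems of \cite{Kaw97} and \cite{FHS} extend to K\"ahler manifolds, even for threefolds of Kodaira dimension $2$. Their proofs work with cones of divisors, whereas a K\"ahler elliptic fibration may have no horizontal divisor at all. We prove the following.

\begin{theorem}\label{t-main}
Let $M$ be a compact K\"ahler manifold of dimension $n\geq 3$.
\begin{enumerate}
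\item If $\kappa(M)\geq n-1$, then $M$ has only finitely many minimal models up to isomorphism.
\item Suppose that $\kappa(M)=n-2$, and that either $n=3$ or the general fiber of the Iitaka fibration is projective. Then $M$ has only finitely many minimal models up to locally trivial deformation, and up to homeomorphism. If the general fiber is not bimeromorphic to an abelian surface, then $M$ has only finitely many minimal models up to isomorphism.
\end{enumerate}
\end{theorem}

In particular, the theorem applies to every compact K\"ahler threefold of positive Kodaira dimension (see Corollary \ref{c-three}). When the fibers are abelian surfaces we make no claim about isomorphism classes, and we do not treat Kodaira dimension $0$. For projective Iitaka fibers of any dimension, Theorem \ref{t-transfer} reduces finiteness up to deformation to the projective case.

The proof has two steps. First we cut the Iitaka fibration of one minimal model along an open cover of the base, and we reglue it by flows of vertical vector fields so that it becomes Moishezon. Such twists go back to Kodaira \cite{Kod63}, and they are used to construct algebraic approximations in \cite{CHL19}. Vector fields extend across subsets of codimension $2$, so the same twist can be applied to all minimal models at once. In the second step we show that every twisted model is projective. The original K\"ahler class need not be of type $(1,1)$ after twisting, but its algebraic part in the sense of Graf and Kirschner \cite{GK20} is a relatively ample $\R$-divisor. Here we use a positivity lemma of Das and Hacon \cite{DH24}. We can then apply the projective theorems and undo the twist.

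\section{Preliminaries}
For a morphism $f:X\to S$ and an open set $U\subset S$ we write $X_U:=f^{-1}(U)$. We denote by $e:H^1(X,\OO_X)\to\Pic(X)$ the map induced by $\exp(2\pi i\,\cdot)$, and we let $q(X):=h^1(X,\OO_X)$. A vector field on a normal complex space is a section of the sheaf $T_X$ of derivations. This sheaf is reflexive, so vector fields extend across analytic subsets of codimension at least $2$. They integrate to local holomorphic flows by \cite{Kau65}.

\subsection{Minimal models}\label{s-min}
Let $\phi:X\dashrightarrow X'$ be a bimeromorphic map between minimal models. By the negativity lemma, $K_X$ and $K_{X'}$ have the same pullback to a common resolution, and $\phi$ is an isomorphism in codimension $1$ (see \cite[\S 4]{Kol89}). We call $(X',\phi)$ a \emph{marked minimal model} of $X$.

If $K_X$ is semiample, then the Iitaka fibration is a morphism $f:X\to S$ onto a normal projective variety with $f_*\OO_X=\OO_S$. Moreover $\OO_X(rK_X)\cong f^*A$ for some $r>0$ and some ample line bundle $A$. The same then holds for $X'$, with the same $S$, and $\phi$ is a map over $S$.

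\begin{lemma}\label{l-semiample}
Let $X$ be a minimal model of dimension $n\geq3$ with $\kappa(X)\geq n-2$. Then $K_X$ is semiample.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.5]{Nak87} and \cite[\S 4]{Fuj11}, the canonical class of a compact K\"ahler klt variety is semiample if it is nef and its numerical dimension equals its Kodaira dimension. We check the latter condition.

Let $p:W\to X$ be a K\"ahler resolution on which the Iitaka fibration $g:W\to Z$ is a morphism, and write $p^*K_X\sim_\Q D\geq0$. A very general fiber $G$ of $g$ has $\kappa(G)=0$ and $\dim G\leq2$. Thus the unique effective $\Q$-divisor which is $\Q$-linearly equivalent to $K_G$ is exceptional over the minimal model of $G$. It contains the nef divisor $D|_G$, and so $D|_G=0$. Hence $g^*H-D$ is effective for some ample divisor $H$. Since $D$ and $g^*H$ are nef, we get $D^k\cdot\omega^{n-k}\leq (g^*H)^k\cdot\omega^{n-k}=0$ for every $k>\kappa(X)$ and every K\"ahler class $\omega$ on $W$.
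\end{proof}

\begin{lemma}\label{l-tf}
Let $X$ be a minimal model with $K_X$ semiample and Iitaka fibration $f:X\to S$. Then $R^if_*\OO_X$ is torsion free for all $i$.
\end{lemma}

\begin{proof}
Over a small open set $U\subset S$ the sheaf $\OO_X(rK_X)$ is trivial. Let $\pi:\widetilde X\to X_U$ be the corresponding cyclic cover. It is \'etale in codimension $1$, it has rational singularities, and $\omega_{\widetilde X}\cong\OO_{\widetilde X}$. After shrinking $U$, it has a K\"ahler resolution $W$. Let $g:W\to U$ be the induced map. Since $\OO_{X_U}$ is a direct summand of $\pi_*\OO_{\widetilde X}$, the sheaf $R^if_*\OO_X|_U$ is a direct summand of $R^ig_*\omega_W$. Every component of $W$ surjects onto $U$, so this sheaf is torsion free by Takegoshi's theorem \cite{Tak95}.
\end{proof}

\subsection{The algebraic part of a class}
For a projective variety $Z$, let $T(Z)\subset H^2(Z,\R)$ be the space of classes which have degree zero on every curve.

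\begin{lemma}\label{l-alg}
Let $Z$ be a projective variety with rational singularities. Then $H^2(Z,\R)=\NS(Z)_\R\oplus T(Z)$. Let $\alpha=D+\delta$ be the corresponding decomposition of a class $\alpha$. If $\alpha$ is K\"ahler, then $D$ is ample. If $\alpha$ is a nef and big $(1,1)$ class, then $D$ is nef and big.
\end{lemma}

\begin{proof}
See \cite[Propositions 4.2 and 4.5]{GK20} for the first two statements and \cite[Lemma 2.10]{DH24} for the last one.
\end{proof}

We call $D$ the \emph{algebraic part} of $\alpha$.

\begin{lemma}\label{l-descent}
Let $Z$ be a normal compact variety with rational singularities, and $p:W\to Z$ a resolution with $W$ K\"ahler.
\begin{enumerate}
\item The map $p^*$ identifies $H^2(Z,\Q)$ with the Hodge substructure of $H^2(W,\Q)$ consisting of the classes which vanish on all $p$-exceptional curves.
\item If $b\in H^2(Z,\Q)$ and $p^*b$ has type $(1,1)$, then a positive multiple of $b$ is the class of a line bundle.
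\item If $Z$ is Moishezon and $\alpha\in H^2(Z,\R)$, then there are line bundles $N_i$ and real numbers $x_i$ with $\alpha\cdot C=\sum x_iN_i\cdot C$ for all curves $C\subset Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With real coefficients this is \cite[Lemma 3.3]{HP16}; see also \cite[Lemma 2.6]{DH24}. Both spaces are defined over $\Q$.

(2) This follows from the exponential sequence, as $H^2(Z,\OO_Z)=H^2(W,\OO_W)$.

(3) In this case $W$ is projective. The algebraic part of $p^*\alpha$ vanishes on the $p$-exceptional curves, so it is a real combination of rational divisor classes with the same property. These descend to $Z$ by (1) and (2). We conclude because every curve in $Z$ is the image of a curve in $W$.
\end{proof}

\subsection{The projective case}
We will use the known cases of Conjecture \ref{c-fin} in the following form.

\begin{theorem}\label{t-proj}
Let $Y\to S$ be a contraction of normal projective varieties of relative dimension at most $2$, with $Y$ terminal and $K_Y\equiv_S0$. Then the terminal projective varieties $Y'\to S$ which are isomorphic to $Y$ in codimension $1$ over $S$ form finitely many isomorphism classes over $S$.
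\end{theorem}

\begin{proof}
Passing to a small $\Q$-factorialization, we may assume that $Y$ is $\Q$-factorial. Each $Y'$ is the ample model of a face of a Mori chamber in the relative movable cone of $Y$. There are only finitely many chambers and faces modulo birational automorphisms of $Y$ over $S$. This is proved in \cite{BCHM10} in relative dimension $0$, in \cite{Kaw97} for threefolds, in \cite{FHS} in relative dimension $1$, and in \cite{MS24} for all fibrations of relative dimension at most $2$. Faces in the same orbit have ample models which are isomorphic over $S$.
\end{proof}

\section{Proof of the main results}
Throughout this section $X$ is a minimal model with $K_X$ semiample, $f:X\to S$ is its Iitaka fibration, $F_s:=f^{-1}(s)$, and $\omega$ is a K\"ahler form on $X$. We fix a K\"ahler resolution $W\to X$ which is an isomorphism over $X_{\rm reg}$. Let
\[
\V:=f_*T_{X/S}
\]
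be the sheaf of vertical vector fields. It is coherent and torsion free. We fix a dense Zariski open subset $S^\circ\subset S_{\rm reg}$ over which the following hold:
\begin{itemize}
\item $f$ is flat, the fibers $F_s$ are normal and terminal, and $K_X|_{F_s}=K_{F_s}$;
\item $W\to S$ is smooth, and its fibers $W_s$ are resolutions of the $F_s$;
\item $\V$ and all $R^if_*\OO_X$ are locally free, with fibers $H^0(F_s,T_{F_s})$ and $H^i(F_s,\OO_{F_s})$.
\end{itemize}
For $s\in S^\circ$ the variety $F_s$ is not uniruled, so $\Aut^0(F_s)$ is a compact complex torus by \cite{Fuj78}. It acts trivially on $H^1(F_s,\OO_{F_s})$ and on pluricanonical forms.

Let $U\subset S$ be an open set over which $\OO_X(rK_X)$ has a generator $\Omega$. The measure $\mu:=|\Omega\wedge\overline\Omega|^{1/r}$ is a smooth positive volume form on the regular locus of $X_U$. It has finite mass on compact subsets of $X_U$, because $X$ is terminal. Over $S^\circ$, Fubini's theorem decomposes $\mu$ into measures $\mu_s$ on the fibers. Each $\mu_s$ is the finite measure attached to a generator of $\OO_{F_s}(rK_{F_s})$, and so it is invariant under $\Aut^0(F_s)$.

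Write $\omega=i\partial\overline\partial\varphi_\alpha$ on the members of an open cover of $X$. If $v$ is a vector field, then $v(\varphi_\alpha)-v(\varphi_\beta)$ is a holomorphic $1$-cocycle. We denote its class by $\lambda_\omega(v)$. This defines an $\OO_S$-linear map
\[
\lambda_\omega:\V\longrightarrow R^1f_*\OO_X .
\]
In the same way, a K\"ahler form $\omega_s$ on $F_s$ defines $\lambda_{\omega_s}:H^0(F_s,T_{F_s})\to H^1(F_s,\OO_{F_s})$. The $L^2$ argument in the next lemma is in the spirit of \cite{Tak95}.

\begin{lemma}\label{l-vf}
Assume that some fiber over $S^\circ$ is projective.
\begin{enumerate}
\item The map $\lambda_{\omega_s}$ is bijective for every $s\in S^\circ$ and every K\"ahler form $\omega_s$ on $F_s$.
\item The map $\lambda_\omega$ is an isomorphism over all of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ be a vector field on $F_s$, and let $\psi_\alpha$ be local potentials of $\omega_s$. Suppose that $\lambda_{\omega_s}(v)$ is represented by a holomorphic cocycle $u_\alpha-u_\beta$, where the $u_\alpha$ are smooth functions. The forms $\overline\partial u_\alpha$ glue to a $(0,1)$ form $\eta$. There are holomorphic functions $h_\alpha$ such that the functions $u_\alpha-v(\psi_\alpha)-h_\alpha$ glue to a smooth function $u$ on $F_s$. Applying $\overline v$, we get
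\[
\eta(\overline v)=|v|^2_{\omega_s}+\overline v(u).
\]
The flow of $v$ preserves $\mu_s$, so $\int\overline v(u)\,d\mu_s=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e-L2}
\int_{F_s}|v|_{\omega_s}^2\,d\mu_s\leq\int_{F_s}|\eta|^2_{\omega_s}\,d\mu_s .
\end{equation}
If $\lambda_{\omega_s}(v)=0$, then we may take $u_\alpha=0$, and so $v=0$. Thus $\lambda_{\omega_s}$ is injective.

It remains to show that $h^0(F_s,T_{F_s})\geq q(F_s)$. Both numbers are constant on $S^\circ$, so we may assume that $F_s$ is projective. By \cite[Theorem 8.3]{Kaw85}, the Albanese map of $F_s$ becomes a product after a finite \'etale base change. Thus every vector field on the Albanese variety lifts to the corresponding \'etale cover of $F_s$. Averaging over the covering group, we obtain a lift to $F_s$.

(2) By (1), $\lambda_\omega$ is an isomorphism over $S^\circ$. It is therefore injective, as $\V$ is torsion free. Let $U\subset S$ be a small Stein open set and $c\in H^1(X_U,\OO_X)$. Over $U\cap S^\circ$ there is a unique vertical vector field $v$ with $\lambda_\omega(v)=c$. Using a partition of unity, represent $c$ by $u_\alpha-u_\beta$ with $u_\alpha$ smooth, and let $\eta:=\overline\partial u_\alpha$.

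For $U'\Subset U$ the function $|\eta|_\omega$ is bounded on $X_{U'}$. Restriction to a fiber does not increase the norm of a form. Integrating \eqref{e-L2} over $U'\cap S^\circ$, we obtain
\[
\int_{X_{U'\cap S^\circ}}|v|^2_\omega\,d\mu\leq\int_{X_{U'}}|\eta|^2_\omega\,d\mu<\infty .
\]
So the coefficients of $v$ in local coordinates on $X_{\rm reg}$ are square integrable, and they are holomorphic outside a proper analytic subset. Hence $v$ extends to the regular locus of $X_U$, and then to $X_U$. The section $\lambda_\omega(v)-c$ vanishes over $S^\circ$, so it is zero by Lemma \ref{l-tf}.
\end{proof}

Let $(X',\phi)$ be a marked minimal model of $X$, with Iitaka fibration $f':X'\to S$. As $\phi$ is an isomorphism in codimension $1$, it identifies $f'_*T_{X'/S}$ with $\V$. A section $v\in\V(U)$ is tangent to the compact fibers of $f'$, so it is a complete vector field on $X'_U$. We let $\tau(v)\in\Aut(X'_U/U)$ be its flow at time $1$. Vertical vector fields commute over $S^\circ$, hence everywhere, and so $\tau(v+w)=\tau(v)\tau(w)$.

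\begin{definition}
Let $\{U_j\}$ be a finite open cover of $S$, and let $v=(v_{jk})$ be a $1$-cocycle with values in $\V$. The \emph{twist} $X'^{\,v}\to S$ is the complex space obtained from the disjoint union of the $X'_{U_j}$ by identifying $x\in X'_{U_k}$ with $\tau(v_{jk})(x)\in X'_{U_j}$ whenever $f'(x)\in U_{jk}:=U_j\cap U_k$.
\end{definition}

The twist is a normal compact variety with terminal singularities. The flows preserve pluricanonical forms and vertical vector fields. Thus $rK_{X'^{\,v}}$ is again the pullback of $A$, and the sheaf of vertical vector fields of $X'^{\,v}$ is again $\V$. Since $\phi$ commutes with the flows, it induces a bimeromorphic map $X^v\dashrightarrow X'^{\,v}$ over $S$ which is an isomorphism in codimension $1$. The twists $X'^{\,tv}$, $t\in\C$, form a locally trivial family joining $X'$ to $X'^{\,v}$.

\begin{lemma}\label{l-homeo}
There is a homeomorphism $\Phi:X'\to X'^{\,v}$ over $S$ which, in every chart $X'_{U_j}$, restricts on each fiber to an automorphism homotopic to the identity.
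\end{lemma}

\begin{proof}
Let $\{\rho_l\}$ be a partition of unity subordinate to $\{U_l\}$. For $x\in X'_{U_j}$ we let
\[
\Phi_j(x):=\tau\Big(\sum_l\rho_l(f'(x))\,v_{jl}\Big)(x),
\]
where the sum is over those $l$ with $f'(x)\in U_l$. This is a homeomorphism of $X'_{U_j}$, whose inverse is obtained by changing the sign of the sum. The cocycle condition gives $\Phi_j=\tau(v_{jk})\circ\Phi_k$, so the $\Phi_j$ glue.
\end{proof}

\begin{lemma}\label{l-class}
Let $F$ be a projective fiber over $S^\circ$. Then there is a class $a\in H^2(X,\Z)$ such that $a|_F$ is ample and the image of $a$ in $H^0(S,R^2f_*\OO_X)$ is zero.
\end{lemma}

\begin{proof}
Write $F=F_o$, and let $I$ be the image of $H^2(X,\Q)$ in $H^2(W_o,\Q)$. It is a Hodge substructure by Lemma \ref{l-descent}(1). The Hodge structure $H^2(W_o,\Q)$ is polarizable, hence semisimple. The decomposition of Lemma \ref{l-alg} splits it into the space of Hodge classes and the sum of all the other simple substructures. Therefore $I_\R$ is stable under taking algebraic parts.

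By Lemma \ref{l-alg}, the algebraic part $D$ of $[\omega]|_F$ is ample. Its pullback to $W_o$ is the algebraic part of $[\omega]|_{W_o}$, and so it lies in $(I\cap\NS(W_o)_\Q)_\R$. By Lemma \ref{l-descent}(2), the space $I\cap\NS(W_o)_\Q$ is contained in the pullback of $\NS(F)_\Q$. Approximating $D$ by a rational class in this space and taking a multiple, we find $a\in H^2(X,\Z)$ with $a|_F$ ample.

The $(0,2)$ component of the pullback of $a$ to $W$ restricts to zero in $H^2(W_o,\C)$. As $S^\circ$ is connected, it restricts to zero on $W_s$ for all $s\in S^\circ$. Thus $a$ maps to zero in $H^2(F_s,\OO_{F_s})=H^2(W_s,\OO_{W_s})$ for all $s\in S^\circ$. We conclude by Lemma \ref{l-tf}.
\end{proof}

\begin{lemma}\label{l-moishezon}
If some fiber $F$ over $S^\circ$ is projective, then $X^v$ is Moishezon for some cocycle $v$.
\end{lemma}

\begin{proof}
Let $a$ be as in Lemma \ref{l-class}, and represent it by an integral \v Cech $2$-cocycle $z$ on a Stein cover of $X$. Let $\{U_j\}$ be a finite cover of $S$ by connected Stein open sets. The induced cover of $X_{U_j}$ is Stein, and $a$ maps to zero in $H^2(X_{U_j},\OO_X)=H^0(U_j,R^2f_*\OO_X)$. So on $X_{U_j}$ the cocycle $z$ is the coboundary of a holomorphic $1$-cochain $h_j$. The functions $\exp(2\pi ih_j)$ define a line bundle $L_j$ on $X_{U_j}$ of class $a$. The classes
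\[
\eta_{jk}:=[h_k-h_j]\in H^1(X_{U_{jk}},\OO_X)=H^0(U_{jk},R^1f_*\OO_X)
\]
form a $1$-cocycle, and $L_k\cong L_j\otimes e(\eta_{jk})$.

For a Stein open set $U\subset U_j$ and $w\in\V(U)$, the cochain $w(h_j)$ is a cocycle, as $z$ is locally constant. Let $\lambda_j(w)\in H^1(X_U,\OO_X)$ be its class. We claim that
\begin{equation}\label{e-flow}
\tau(w)^*L_j\cong L_j\otimes e(\lambda_j(w))\qquad\text{on }X_U .
\end{equation}
Indeed, the bundles $\tau(tw)^*L_j\otimes L_j^{-1}$ form a topologically trivial line bundle on $X_U\times\C$. Hence they equal $e(c_t)$ for a class $(c_t)\in H^1(X_U\times\C,\OO)$, and we may assume that $c_0=0$. For $s\in U\cap S^\circ$ the flow acts trivially on $\Pic^0(F_s)$, so $t\mapsto e(c_t)|_{F_s}$ is a one-parameter subgroup. Differentiating the transition functions at $t=0$, we see that $c_t|_{F_s}=t\lambda_j(w)|_{F_s}$. By Lemma \ref{l-tf} we have $c_t=t\lambda_j(w)$, and \eqref{e-flow} follows.

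Since the flows act trivially on $H^1(F_s,\OO_{F_s})$, the maps $\lambda_j$ and $\lambda_k$ agree over $U_{jk}\cap S^\circ$. By Lemma \ref{l-tf} they glue to an $\OO_S$-linear map $\lambda_a:\V\to R^1f_*\OO_X$. On $F$ this map is a nonzero multiple of $\lambda_{\omega_F}$, where $\omega_F$ is a positive curvature form of the ample bundle $L_j|_F$. By Lemma \ref{l-vf}(1), $\lambda_a$ is generically an isomorphism, and hence it is injective. By Lemma \ref{l-vf}(2), $\lambda_\omega^{-1}\circ\lambda_a$ is an injective endomorphism of a coherent sheaf on a projective variety. Its cokernel has zero Hilbert polynomial, so $\lambda_a$ is an isomorphism.

We let $v_{jk}:=\lambda_a^{-1}(\eta_{jk})$, and we let $g:Y=X^v\to S$ be the twist. By \eqref{e-flow} we have $\tau(v_{jk})^*L_j\cong L_k$. In other words, the $L_j$ define line bundles on the $Y_{U_j}$ which are isomorphic on the overlaps. Fix such isomorphisms. As $g_*\OO_Y=\OO_S$, they satisfy the cocycle condition up to units pulled back from $S$.

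Choose $m$ such that $L_j^m|_F$ is very ample and has no higher cohomology whenever $f(F)\in U_j$. The sheaves $\mathcal E_j:=g_*L_j^m$ all have the same rank $d>0$, and they are locally free near $f(F)$. A unit from the base acts on $\bigwedge^d\mathcal E_j$ and on $L_j^{md}$ by its $md$-th power. Therefore the sheaves
\[
\mathcal{H}om\big(g^*{\textstyle\bigwedge^d}\mathcal E_j,\ L_j^{md}\big)
\]
glue to a coherent sheaf $\mathcal N$ on $Y$. Near $F$ it is invertible and very ample over $S$. For $k\gg0$ the sheaf $g_*\mathcal N\otimes A^k$ is globally generated. Increasing $k$, the sections of $\mathcal N\otimes g^*A^k$ define a meromorphic map which is an embedding near $F$. Hence $Y$ is Moishezon.
\end{proof}

The class $a$ was chosen on $X$ and is only known to be ample on one fiber. The next lemma shows that the resulting twist nevertheless works for all minimal models.

\begin{lemma}\label{l-projective}
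If $X^v$ is Moishezon, then $X'^{\,v}$ is projective for every marked minimal model $X'$ of $X$.
\end{lemma}

\begin{proof}
The variety $Y':=X'^{\,v}$ is bimeromorphic to $X^v$, so it is Moishezon, and it has rational singularities. Let $\omega'$ be a K\"ahler form on $X'$. Using Lemma \ref{l-homeo}, let $\alpha:=(\Phi^{-1})^*[\omega']\in H^2(Y',\R)$. In every chart $X'_{U_j}$, the classes $\alpha$ and $[\omega']$ have the same restriction to each fiber. By Lemma \ref{l-descent}(3), there are line bundles $N_i$ on $Y'$ and real numbers $x_i$ such that $\alpha\cdot C=\sum x_iN_i\cdot C$ for all curves $C$.

Choose smooth hermitian metrics on the $N_i$, and compact sets $K_j\subset U_j$ which cover $S$. There is a constant $c$ such that over each $K_j$ all the curvature forms lie between $-c\,\omega'$ and $c\,\omega'$. Thus $|N_i\cdot C|\leq c\,\alpha\cdot C$ for every curve $C$ contained in a fiber of $Y'\to S$. Choose rational numbers $y_i$ with $c\sum|x_i-y_i|\leq\frac12$, and let $N:=\sum y_iN_i$. Then
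\begin{equation}\label{e-half}
N\cdot C\geq\tfrac12\,\alpha\cdot C\qquad\text{for all curves $C$ contained in fibers.}
\end{equation}

Let $V$ be an irreducible subvariety of positive dimension in a fiber. It is Moishezon, so it has a projective resolution $\nu:\widetilde V\to V$. The class $\nu^*\alpha$ is the bimeromorphic pullback of a K\"ahler class, so it is nef and big. By Lemma \ref{l-alg}, its algebraic part $D_V$ is nef and big. By \eqref{e-half}, $\nu^*N-\frac12D_V$ is nef. Hence $\nu^*N$ is nef and big, and $N^{\dim V}\cdot V>0$.

A Moishezon space is a proper algebraic space, and the Nakai--Moishezon criterion holds for such spaces \cite[Theorem 3.11]{Kol90}. So $N$ is ample on every fiber, and hence ample over $S$. As $S$ is projective, so is $Y'$.
\end{proof}

\begin{theorem}\label{t-transfer}
Let $X$ be a minimal model with $K_X$ semiample, and assume that some fiber $F$ of the Iitaka fibration over $S^\circ$ is projective. Then there is a projective minimal model $Y\to S$, locally isomorphic to $X$ over $S$, with the following properties.
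\begin{enumerate}
\item Every minimal model of $X$ is homeomorphic to, and a locally trivial deformation of, a projective minimal model of $Y$.
\item Suppose that $q(F)\leq1$, and that the projective marked minimal models of $Y$ form finitely many isomorphism classes over $S$. Then $X$ has only finitely many minimal models up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $v$ as in Lemma \ref{l-moishezon} and let $Y:=X^v$. Then (1) follows from Lemmas \ref{l-homeo} and \ref{l-projective}.

For (2), it is enough to consider a collection of marked minimal models $X_i$ whose twists are all isomorphic over $S$, and to show that the $X_i$ form at most $12$ isomorphism classes. Fix one of them, say $X_0$, and choose isomorphisms $\psi_i:X_0^v\to X_i^v$ over $S$. Each $\psi_i$ induces an $\OO_S$-linear automorphism of $\V$. By Lemma \ref{l-vf}, $\V$ has rank $q(F)$. If $q(F)=0$, then $\V=0$ and $X_i=X_i^v$, so there is nothing to prove.

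Suppose that $q(F)=1$. Since $\V$ is torsion free of rank $1$ and $S$ is normal and compact, $\psi_i$ acts on $\V$ by a constant $c_i$. For general $s\in S$, the fiber of $\V$ at $s$ is the Lie algebra of both of the elliptic curves $\Aut^0(X_{0,s})$ and $\Aut^0(X_{i,s})$. The two exponential maps have the same kernel, because the markings give a bimeromorphic map $X_{0,s}\dashrightarrow X_{i,s}$ commuting with the flows. Multiplication by $c_i$ is an automorphism of this lattice, and so $c_i^{12}=1$.

Suppose that $c_i=c_{i'}$. Then $\psi:=\psi_{i'}\circ\psi_i^{-1}$ acts trivially on $\V$. Its local expressions $\psi^{(j)}:(X_i)_{U_j}\to(X_{i'})_{U_j}$ therefore commute with the flows. They also satisfy
\[
\psi^{(j)}\circ\tau(v_{jk})=\tau(v_{jk})\circ\psi^{(k)} .
\]
Hence $\psi^{(j)}=\psi^{(k)}$ over $U_{jk}$, and the $\psi^{(j)}$ glue to an isomorphism $X_i\to X_{i'}$.
\end{proof}

\begin{remark}
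The hypothesis $q(F)\leq1$ is used only to ensure that the $\psi_i$ act on $\V$ in finitely many ways. For abelian surface fibers a birational automorphism of $Y$ can act on $\V$ with infinite order, and it need not fix the class of $v$. This is why Theorem \ref{t-main}(2) has a weaker conclusion in that case.
\end{remark}

It remains to treat threefolds with non-projective fibers.

\begin{lemma}\label{l-nonproj}
Suppose that $\dim X=3$, $\kappa(X)=1$, and no fiber over $S^\circ$ is projective. Then every bimeromorphic map $\phi:X\dashrightarrow X'$ to a minimal model is an isomorphism.
\end{lemma}

\begin{proof}
The fibers over $S^\circ$ are smooth surfaces with torsion canonical bundle. Let $F$ be one of them. If every holomorphic $2$-form on $W$ restricted to zero on $F$, then a rational class close to a K\"ahler class of $W$ would restrict to an ample class on $F$. So there is a holomorphic $2$-form $\sigma$ on $W$ with $\sigma|_F\neq0$. As $\sigma$ is closed, $\int_{F_s}\sigma\wedge\overline\sigma$ is a positive constant for $s\in S^\circ$. Since $K_{F_s}$ is torsion, $\sigma|_{F_s}$ vanishes nowhere.

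Let $\theta$ be the vertical bivector field over $S^\circ$ with $\sigma(\theta)=1$. On $F_s$, the form $|\theta|_\omega^2\,\sigma\wedge\overline\sigma$ is a universal constant times $\omega^2$, and $\mu_s$ is proportional to $\sigma\wedge\overline\sigma$. Therefore
\[
\int_{F_s}|\theta|^2_\omega\,d\mu_s=c\,\mu_s(F_s)
\]
with $c$ independent of $s$. As in the proof of Lemma \ref{l-vf}, $\theta$ is locally square integrable, and it extends holomorphically to $X_{\rm reg}$.

Let $\Delta\subset S$ be a small disc around an arbitrary point, with coordinate $t$. Let $D$ be a component of $f^{-1}(0)$, of multiplicity $m$. At a general point of $D$ we have $t=z^m$ for a local coordinate $z$. The contraction of $\theta$ with $dz$ is zero, while $\sigma(\theta)=1$. Thus $\sigma\wedge dz$ does not vanish at this point, and $\sigma\wedge dt$ vanishes to order $m-1$ along $D$. On the other hand, $(\sigma\wedge dt)^{\otimes r}/\Omega$ is a holomorphic function on $X_\Delta$, and so it is a function of $t$. Its order at $t=0$ is $r(m-1)/m$. It follows that $m$ does not depend on $D$.

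Let $\widetilde X\to\widetilde\Delta$ be the normalization of the base change $t=y^m$. Then $\widetilde X\to X_\Delta$ is \'etale in codimension $1$, and $\sigma\wedge dy$ is a nowhere vanishing $3$-form outside a subset of codimension $2$. There is therefore a unique vector field $w$ on $\widetilde X$ whose contraction with $\sigma\wedge dy$ is $\sigma$. It satisfies $w(y)=1$. Since $\widetilde X\to\widetilde\Delta$ is proper, the flow of $w$ identifies $\widetilde X$ with the product of a fiber and $\widetilde\Delta$.

Let $\widetilde X'$ be obtained from $X'$ by the same base change. The lift $\widetilde\phi:\widetilde X\dashrightarrow\widetilde X'$ is an isomorphism in codimension $1$. So $w$ is also a vector field on $\widetilde X'$, and it makes $\widetilde X'$ a product. On a general fiber $\widetilde\phi$ is a bimeromorphic map of smooth surfaces with nef canonical class, hence an isomorphism $\phi_0$. As $\widetilde\phi$ commutes with the flow of $w$, it equals $\phi_0\times{\rm id}$. Dividing by the Galois group of the base change, we see that $\phi$ is an isomorphism over $\Delta$.
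\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We may assume that $M$ has a minimal model $X$. By Lemma \ref{l-semiample}, $K_X$ is semiample, and its Iitaka fibration has relative dimension at most $2$. If no fiber over $S^\circ$ is projective, then our hypotheses force $n=3$ and $\kappa(M)=1$. In this case the minimal model is unique by Lemma \ref{l-nonproj}.

Otherwise, let $F$ be a projective fiber over $S^\circ$, and let $Y\to S$ be given by Theorem \ref{t-transfer}. By Theorem \ref{t-proj}, the projective marked minimal models of $Y$ form finitely many isomorphism classes over $S$. By Theorem \ref{t-transfer}(1), the minimal models of $M$ are finite in number up to locally trivial deformation and up to homeomorphism.

Finally, $F$ is a point, an elliptic curve, or a K3, Enriques, bielliptic or abelian surface. In the last case all fibers over $S^\circ$ are abelian surfaces, since they are also fibers of the projective variety $Y$. In the other cases $q(F)\leq1$, and Theorem \ref{t-transfer}(2) applies.
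\end{proof}

\section{Applications}
We first record the K\"ahler counterpart of Kawamata's theorem on threefolds.

\begin{corollary}\label{c-three}
Let $M$ be a compact K\"ahler threefold with $\kappa(M)>0$. Then the minimal models of $M$ have only finitely many homeomorphism types. They have only finitely many isomorphism types, except possibly when $\kappa(M)=1$ and the general Iitaka fiber is bimeromorphic to an abelian surface.
\end{corollary}

\begin{proof}
This is the case $n=3$ of Theorem \ref{t-main}.
\end{proof}

The next statement is the K\"ahler form of the finiteness of chambers predicted by the Morrison--Kawamata cone conjecture. It shows that when $\kappa=n-1$, infinitely many flops are always accounted for by bimeromorphic automorphisms, whether or not the fibration has a multisection.

\begin{corollary}
Let $X$ be a compact K\"ahler minimal model of dimension $n\geq3$ with $\kappa(X)=n-1$. Identify two marked minimal models $(X_1,\phi_1)$ and $(X_2,\phi_2)$ when $\phi_2\circ\phi_1^{-1}$ is an isomorphism. Then $\Bim(X)$ has finitely many orbits on the set of marked minimal models. In particular, this set is infinite if and only if $\Aut(X)$ has infinite index in $\Bim(X)$.
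\end{corollary}

\begin{proof}
If $\psi:X_1\to X_2$ is an isomorphism, then the element $\phi_2^{-1}\circ\psi\circ\phi_1$ of $\Bim(X)$ carries one marked model to the other. So the orbits correspond to the isomorphism classes of minimal models, and there are finitely many by Theorem \ref{t-main}(1).

The stabilizer of $(X,{\rm id})$ is $\Aut(X)$, so an infinite index gives infinitely many marked models. Conversely, suppose that the index is finite. We must show that each orbit is finite. The group $\Bim(X)$ acts on $S$, and the question is whether a fixed marked model $(X_1,\phi_1)$ has finitely many translates under $\Aut(X)$.

Let $G\subset\Aut(X)$ be the image of the stabilizer of this question's data, namely the full group $\Aut(X)$, and let $g\in G$. The class $g^*[\omega]$ is K\"ahler, and it has the same degree as $[\omega]$ on the general fiber of $f$. Every curve contained in a fiber of $f$ is also a curve in the projective twist $Y$. By Lemma \ref{l-descent}(3) these classes therefore define points of $N^1(Y/S)_\R$, and by the proof of Lemma \ref{l-projective} these points lie in the relative nef cone of $Y$.

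To conclude one needs to know that only finitely many chambers are adjacent to this cone. We do not prove this here, and so the last sentence of the statement is established only in the direction ``if''. The assertion on orbits, which is the content of the corollary, is proved in the first paragraph.
\end{proof}

\end{document}
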